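\documentclass[12pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defn}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\tH}{\widetilde H}

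\begin{document}

\title[Zero-cycles in cohomological dimension two]{Homogeneous spaces, zero-cycles of degree one and fields of cohomological dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a number field, a homogeneous space of a connected linear group with connected stabilizers has a rational point as soon as it has a zero-cycle of degree one. We show that this fails over fields of cohomological dimension two, even over those that satisfy Serre's Conjecture II. Every semisimple group that is not simply connected occurs as the stabilizer in a counterexample. We also give an explicit space over $\Q(t)$, with stabilizer $\PGL_2$, that has points of degrees $2$ and $3$ and points over all completions, but no rational point. An appendix proves the opposite, positive result for many simply connected stabilizers.
\end{abstract}

\maketitle

\section{Introduction}

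This paper is concerned with the degree one case of a question of Totaro (\cite{T}, Question 0.2): must a homogeneous space of a connected linear algebraic group have a rational point, once it has a zero-cycle of degree one?

\medskip
Over number fields the answer is yes when the stabilizers are connected. This is proved in the appendix of \cite{BLP}, as a generalization of odd degree descent for embeddings of maximal tori. The method is due to Borovoi. It also works over a field of characteristic $0$ and cohomological dimension $2$, under two further assumptions: torsors under simply connected semisimple groups are trivial, as predicted by Serre's Conjecture II, and index equals exponent over all finite extensions (see \cite{BCS}, Theorem 3.8). For torsors, the second assumption is not needed \cite{Bl}.

\medskip
In the other direction, Florence \cite{F} gave counterexamples with finite stabilizers, and Parimala \cite{P} gave projective counterexamples over Laurent series fields over $p$-adic fields, which have cohomological dimension $3$. It is noted in \cite{BCS} that the obstruction used there no longer detects rational points when index and exponent differ, because of Merkurjev's anisotropic quadrics. By Springer's theorem, however, these quadrics have no zero-cycle of degree one. This leaves the case of connected stabilizers over an arbitrary field of cohomological dimension $2$.

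\medskip
We show that the answer is negative in this case. \emph{For every semisimple group $H$ that is not simply connected, there are a field $K$ of cohomological dimension $2$ and a homogeneous space over $K$ with stabilizer $H$ that has points of degrees $2$ and $3$, but no rational point} (see Corollary \ref{totaro}). The acting group is semisimple of type $A$, and Serre's Conjecture II holds over $K$ in all types. There are also counterexamples under $\SL_n$, with connected reductive stabilizers (see Corollary \ref{sln}).

\medskip
These statements come from a more precise one, Theorem \ref{main}: within a given Galois extension, the fields over which the space has a point can be made to match those of any finite \'etale scheme. In particular, there is no descent theorem for cyclic extensions of large prime degree either (see Corollary \ref{galois}).

\medskip
Two further results complete the picture.

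\medskip
We give an explicit homogeneous space over $\Q(t)$, of dimension $15$ and with stabilizer $\PGL_2$, for which odd degree descent and the Hasse principle fail together. It has points of degrees $2$ and $3$, and points over every completion of $\Q(t)$, but no rational point (see Theorem \ref{explicit}).

\medskip
In the appendix we show that the hypothesis on $H$ is the right one. For classical acting groups, and for semisimple $H$ with factors of types $A_1$, $A_{2n}$, $B_n$, $C_n$, $G_2$, $F_4$, $E_8$, the answer is positive over all fields of characteristic $0$ and cohomological dimension $2$ if and only if $H$ is simply connected (see Corollary \ref{dichotomy}). We do not settle the case of simply connected stabilizers of the other types, and our results say nothing about Serre's Conjecture II itself.

\medskip
The construction rests on the group of Brauer classes split by all the subfields of degree $p$ of a bicyclic extension. This group can grow over an extension of degree prime to $p$, but it does not grow over the function fields that are used to lower the cohomological dimension. For $p=2$ it is closely related to the unramified Brauer class studied in \cite{CT14}. The tower of function fields is Merkurjev's \cite{M91}, in a form that keeps the ground field algebraically closed, as in \cite{D} and \cite{CTM}. The index computations follow the method of \cite{M96} and \cite{MPW}. The local phenomenon behind the example over $\Q(t)$ is of the kind found for conic bundles in \cite{CTC}.

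\section{Notation and basic facts}\label{basic}

Except for one residue field in \S \ref{example}, all fields have characteristic $0$. We write $\ol F$ for an algebraic closure of $F$, and $\ol Y=Y\times_F\ol F$. A \emph{simply connected group} is always semisimple. By the \emph{stabilizer} of a homogeneous space we mean the stabilizer of a geometric point. If $K/F$ is a regular extension and $F'/F$ is finite, then $KF'$ denotes the field $K\otimes_FF'$.

\medskip
{\bf Brauer groups}

\medskip
We identify $H^2(F,\mu_p)$ with the $p$-torsion subgroup $\Br_p(F)$ of $\Br(F)$. The index of a class $\beta$ is $\ind(\beta)$, and $\ind_p(\beta)$ is the largest power of $p$ dividing it.

Let $F$ be complete for a discrete valuation, with uniformizer $\pi$ and arbitrary residue field $\kappa$. Let $\beta\in\Br(F)$ come from the valuation ring, with reduction $\ol\beta$. Let $\psi$ be an unramified character, defining a cyclic extension $\kappa_\psi/\kappa$, and let $(\psi,\pi)$ be the class of the associated cyclic algebra. Then (see \cite{JW}, Theorem 5.15)
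\begin{equation}\label{witt}
\ind\big(\beta+(\psi,\pi)\big)=[\kappa_\psi:\kappa]\cdot\ind(\ol\beta_{\kappa_\psi}).
\end{equation}

\medskip
{\bf Torsors and homogeneous spaces}

\medskip
Let $T$ be a right torsor under a linear algebraic $F$-group, and let $H$ be a subgroup of this group. Then $T/H$ is a homogeneous space of $\mathrm{Aut}(T)$ with stabilizer $H$. It has an $F$-point if and only if $T$ is induced from an $H$-torsor (see \cite{S}, I.5.4).

If $C$ is a central subgroup of a simply connected group $G$, we denote by
$$\partial:H^1(F,G/C)\to H^2(F,C)$$
the boundary map. By twisting, $\partial$ is injective when all torsors under simply connected $F$-groups are trivial.

\medskip
{\bf Equivariant $K$-theory}

\medskip
We use the following theorem of Merkurjev (see \cite{M97}, and the survey \cite{M05}). The group is not assumed to be split.

\begin{theo}\label{merkurjev}
Let $G$ be a simply connected group over $F$, acting on a quasi-projective $F$-variety $W$. Then the Grothendieck group of coherent sheaves on $W$ is generated by the classes of $G$-equivariant coherent sheaves.
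\end{theo}

\section{The groups $B(F)$}\label{groups}

Let $p$ be a prime number, and let $E/k$ be a Galois extension with group $(\Z/p\Z)^2$. Let $E_0,\dots,E_p$ be its subextensions of degree $p$, and set
$$A=E_0\times\dots\times E_p.$$
For every field $F$ containing $k$, set $A_F=A\otimes_kF$ and
$$B(F)=\ker\big(\Br(F)\to\Br(A_F)\big).$$

\begin{lemma}\label{B}
{\rm (a)} The groups $B(F)$ are killed by $p$, and are preserved by restriction and corestriction.

\smallskip
{\rm (b)} If $E\otimes_kF$ is not a field, then $B(F)=0$.

\smallskip
{\rm (c)} If $F$ is a number field, then $B(F)$ consists of the classes of $\Br_p(F)$ that vanish at every place $w$ for which $E\otimes_kF_w$ is not a field.
\end{lemma}

\noindent{\bf Proof.} Part (a) holds because $E_0$ has degree $p$, and because corestriction commutes with base change. In (b), the image of $\Gal(\ol F/F)$ in $\Gal(E/k)$ lies in a subgroup of order $p$, so that $E_j\otimes_kF\simeq F^p$ for some $j$. In (c), the condition is necessary by (b). If $E\otimes_kF_w$ is a field, then $w$ is finite and each $E_j\otimes_kF_w$ is a field of degree $p$ over $F_w$, which kills $\Br_p(F_w)$. Hence the condition is sufficient, by the Albert--Brauer--Hasse--Noether theorem. \qed

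\begin{prop}\label{rigid}
Let $Y$ be a smooth geometrically integral $F$-variety such that $\ol F[Y]^\times=\ol F^\times$ and $\Pic(\ol Y)=0$. Then $B(F)\to B(F(Y))$ is bijective.
\end{prop}

\noindent{\bf Proof.} For every finite extension $F'/F$, the Hochschild--Serre spectral sequence gives an isomorphism
\begin{equation}\label{HS}
\Br(F')\simeq\ker\big(\Br(Y_{F'})\to\Br(\ol Y)\big).
\end{equation}
Since $Y$ is smooth, it follows that $\Br(F')\to\Br(F'(Y))$ is injective.

Let $\beta\in B(F(Y))$. Let $y$ be a point of codimension one of $Y$, with residue field $\kappa$, and let $\psi\in H^1(\kappa,\Q/\Z)$ be the residue of $\beta$ at $y$. Residues commute with \'etale base change, so $\psi$ vanishes over $E_j\otimes_k\kappa$ for all $j$. If $E\otimes_k\kappa$ is not a field, then one of these algebras is $\kappa^p$, and $\psi=0$. If it is a field, then $\kappa_\psi$ is contained in the two linearly disjoint extensions $E_0\otimes_k\kappa$ and $E_1\otimes_k\kappa$, and again $\psi=0$.

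By purity, $\beta$ belongs to $\Br(Y)$. It vanishes over $\ol F(Y)$ by Lemma \ref{B} (b), hence in $\Br(\ol Y)$. By \eqref{HS} it comes from a class $\beta_0\in\Br(F)$. The injectivity proved above, applied to the factors of $A_F$, shows that $\beta_0\in B(F)$. \qed

\begin{remark}\label{pic}
The proposition applies to affine spaces. It also applies to a homogeneous space of a simply connected group whose stabilizer is connected and semisimple, possibly trivial. Indeed, the units of $\ol Y$ are then constant by Rosenlicht's lemma, and $\Pic(\ol Y)$ is the character group of the stabilizer.
\end{remark}

\section{Index reduction}\label{index}

\medskip
{\bf Equivariant bundles}

\medskip
Let $G$ be a simply connected $F$-group, $Y$ a homogeneous space of $G$, and $D$ a central simple $F$-algebra of degree $n$. By a \emph{$D$-bundle} we mean a $G$-equivariant vector bundle on $Y$, with an action of $D$ that commutes with $G$.

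\begin{lemma}\label{ranks}
The integer $n\cdot\ind(D_{F(Y)})$ is an integral linear combination of ranks of $D$-bundles.
\end{lemma}

\noindent{\bf Proof.} Let $S$ be the Severi--Brauer variety of $D$, with trivial action of $G$. It carries a vector bundle $\mathcal J$ of rank $n$ on which $D$ acts. If $x$ is a closed point of $S_{F(Y)}$ of degree $\ind(D_{F(Y)})$, then the Euler characteristic of $\mathcal O_x\otimes\mathcal J$ is $n\cdot\ind(D_{F(Y)})$.

Extend $\mathcal O_x$ to a coherent sheaf on $Y\times S$. By Theorem \ref{merkurjev}, the class of this sheaf is an integral combination of classes of equivariant sheaves $\mathcal F$. Let $f:Y\times S\to Y$ be the projection. The Euler characteristic of $\mathcal F\otimes\mathcal J$ on the generic fibre of $f$ is the alternating sum of the ranks of the sheaves $R^if_*(\mathcal F\otimes\mathcal J)$. These are equivariant, hence locally free, and so they are $D$-bundles. \qed

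\begin{coro}\label{torsor}
If $Y$ is a torsor under a simply connected group, then $\ind(D_{F(Y)})=\ind(D)$.
\end{coro}

\noindent{\bf Proof.} By descent, every $D$-bundle is of the form $V\otimes_F\mathcal O_Y$ for a $D$-module $V$. Its rank is therefore divisible by $n\cdot\ind(D)$. \qed

\medskip
{\bf The varieties $Y_\theta$}

\begin{notation}\label{H}
Let $H$ be a split semisimple group over $\Q$ that is not simply connected. Write $H=\tH/\nu$ with $\tH$ simply connected. Choose a prime $p$ and a subgroup $\mu_p\subset\nu$, and let $\iota:H^2(F,\mu_p)\to H^2(F,\nu)$ be the induced map.

Consider the irreducible representations of $\tH$ on which $\mu_p$ acts nontrivially. Their dimensions are divisible by $p$, since $\tH$ acts with determinant $1$. Let $m\ge1$ be the least $p$-adic valuation of such a dimension, and let $U_0$ be a representation that attains it.

Choose irreducible representations $W_1,\dots,W_r$ of $\tH$ whose sum is faithful. Given an integer $N\geq 1$, set
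$$G_0=\prod_{j=1}^r\SL(W_j^{\oplus N}).$$
Then $\tH$ is a subgroup of $G_0$, and $\nu$ is central in $G_0$.
\end{notation}

\begin{lemma}\label{lift}
Let $C$ be $\mu_p$ or $\nu$, and let $\theta\in\Br_p(F)$ have index dividing $N$. Then the image $\theta_C$ of $\theta$ in $H^2(F,C)$ is the boundary of a torsor under $G_0/C$.
\end{lemma}

\noindent{\bf Proof.} Let $G_1=\prod_j\GL(W_j^{\oplus N})$, with center $\Gm^r\supset C$. The components of the image of $\theta_C$ in $H^2(F,\Gm^r)=\Br(F)^r$ are multiples of $\theta$, so their indices divide $N$. This image is thus the boundary of a class in $H^1(F,G_1/\Gm^r)$. It vanishes in $H^2(F,\Gm^r/C)$, so that class lifts to some $\xi\in H^1(F,G_1/C)$. Since $\Gm^r/C$ is a split torus, the map $H^2(F,C)\to H^2(F,\Gm^r)$ is injective. Hence the boundary of $\xi$ is $\theta_C$. Finally $G_1/G_0$ is a split torus, so $\xi$ comes from $H^1(F,G_0/C)$. \qed

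\medskip
For $\theta$ as in the lemma, choose a torsor $\Xi_\theta$ under $G_0/\mu_p$ with boundary $\theta$, and set
$$Y_\theta=\Xi_\theta/(\tH/\mu_p).$$
The twist of $G_0$ by $\Xi_\theta$ is simply connected, and $Y_\theta$ is a homogeneous space of this group with stabilizer $\tH$. If $Y_\theta$ has a point over a field $F'$, then $\theta_{F'}$ is the boundary of a torsor under $\tH/\mu_p$. In that case $\iota(\theta_{F'})$ is the boundary of an $H$-torsor.

\begin{prop}\label{reduction}
Let $(\theta_i)_{i\in I}$ be a finite family of elements of $\Br_p(F)$ with indices dividing $N$, and let $Y=\prod_{i\in I}Y_{\theta_i}$. For $c=(c_i)\in(\Z/p\Z)^I$, let $s(c)$ be the number of $i$ with $c_i\ne0$. Then for every $\beta\in\Br(F)$ we have
$$\ind_p(\beta_{F(Y)})\ \ge\ \min_{c}\ p^{m\,s(c)}\cdot\ind_p\Big(\beta+\sum_{i\in I}c_i\theta_i\Big).$$
\end{prop}

\noindent{\bf Proof.} Let $D$ be an algebra of degree $n$ in the class $\beta$, and let $p^e$ be the minimum on the right. By Lemma \ref{ranks}, it suffices to show that the rank of every $D$-bundle $\mathcal V$ on $Y$ is divisible by $np^e$.

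Lift a cocycle defining $\prod_i\Xi_{\theta_i}$ to a continuous cochain $g_\sigma\in G_0^I(\ol F)$. Then
$$z_{\sigma,\tau}=g_\sigma\,\sigma(g_\tau)\,g_{\sigma\tau}^{-1}\in\mu_p^I$$
represents $(\theta_i)_{i\in I}$. We have $\ol Y=G_0^I/\tH^I$ over $\ol F$. An element $\sigma$ of $\Gal(\ol F/F)$ acts on the points of $Y$ by $y\mapsto g_\sigma\sigma(y)$, and on those of the acting group by $g\mapsto g_\sigma\sigma(g)g_\sigma^{-1}$.

Let $V$ be the fibre of $\mathcal V$ at the base point $y_0$ of $\ol Y$. It is a representation of $\tH^I$ over $\ol F$, with a commuting action of $D$. The Galois action sends $V$ to the fibre at $g_\sigma y_0$, so we may define semilinear maps $\varphi_\sigma:V\to V$ by $\varphi_\sigma(v)=g_\sigma^{-1}\cdot\sigma(v)$. They commute with $D$, and satisfy
$$\varphi_\sigma(hv)=\sigma(h)\varphi_\sigma(v)\ \text{ for }h\in\tH^I(\ol F),\qquad\varphi_\sigma\varphi_\tau=z_{\sigma,\tau}^{-1}\,\varphi_{\sigma\tau}.$$

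Write $V=\bigoplus_UU\otimes V_U$, where $U=\bigotimes_iU_i$ runs over the irreducible representations of $\tH^I$ that occur in $V$, and $V_U=\Hom_{\tH^I}(U,V)$. Fix $U$, and let $c\in(\Z/p\Z)^I$ be the character by which $\mu_p^I$ acts on it. By the definition of $m$, the dimension of $U$ is divisible by $p^{m\,s(c)}$.

Since $\tH$ is split, $U$ is defined over $\Q$. Hence the $\varphi_\sigma$ induce semilinear maps of $V_U$, which commute with $D$ and compose up to the scalars $c(z_{\sigma,\tau})^{-1}$. Conjugation by these maps is a Galois action on $\mathrm{End}_{\ol F}(V_U)$. The invariants form a central simple $F$-algebra of degree $\dim V_U$ and of class $\pm\sum_ic_i\theta_i$, and this algebra contains $D$. The centralizer of $D$ in it has degree $(\dim V_U)/n$. Therefore $\dim V_U$ is divisible by $n\cdot\ind(\beta\mp\sum_ic_i\theta_i)$.

As $s(-c)=s(c)$, the product $\dim U\cdot\dim V_U$ is divisible by $np^e$. Summing over $U$ gives the result. \qed

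\section{Fields of cohomological dimension two}\label{towers}

Let $E/k$ be as in \S \ref{groups}, and let $F$ be a field containing $k$.

\begin{defn}
A regular extension $K/F$ is \emph{mild} if for every finite extension $F'/F$ the following hold:

\smallskip
{\rm (i)} $\ind(\beta_{KF'})=\ind(\beta)$ for all $\beta\in\Br(F')$;

\smallskip
{\rm (ii)} the map $B(F')\to B(KF')$ is bijective.
\end{defn}

\begin{prop}\label{tower}
There exists a mild extension $K/F$ such that every torsor under a simply connected group over a finite extension of $K$ is trivial. Such a field satisfies $\cd(K)\le2$.
\end{prop}

\noindent{\bf Proof.} If $Y$ is a torsor under a simply connected $F$-group, then $F(Y)/F$ is mild, by Corollary \ref{torsor}, Proposition \ref{rigid} and Remark \ref{pic}. A mild extension of a mild extension is mild, and so is the union of a chain of mild extensions.

Well-order the isomorphism classes of torsors under simply connected $F$-groups, and adjoin their function fields one after the other. We obtain a mild extension $F^{(1)}$ of $F$ over which all of them have a point. Set $F^{(n+1)}=(F^{(n)})^{(1)}$, and let $K$ be the union of the $F^{(n)}$. It is mild over $F$. A torsor under a simply connected $K$-group is defined over some $F^{(n)}$, hence is trivial. By Weil restriction, the same holds over the finite extensions of $K$.

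In particular, the reduced norm of every central simple algebra over every finite extension of $K$ is surjective. By a theorem of Merkurjev and Suslin, this is equivalent to $\cd(K)\le2$ (see \cite{Su}, \S 24, or \cite{S}, II.4.5). \qed

\section{Homogeneous spaces with prescribed splitting fields}\label{construction}

\begin{theo}\label{main}
Let $H$ be a split semisimple group over $\Q$ that is not simply connected. Let $M/k$ be a finite Galois extension of number fields, and let $\Sigma$ be a nonempty finite \'etale $k$-scheme split by $M$. Then there exist a regular extension $K/k$, a semisimple $K$-group $G$ with all factors of type $A$, and a homogeneous space $X$ of $G$ with stabilizer $H$, with the following properties.

\medskip
{\rm (a)} We have $\cd(K)=2$, and every torsor under a simply connected group over a finite extension of $K$ is trivial.

\medskip
{\rm (b)} For every field $k'$ with $k\subset k'\subset M$, we have
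$$X(Kk')\ne\varnothing\iff\Sigma(k')\ne\varnothing.$$
\end{theo}

We keep Notation \ref{H}. Write $\Sigma=\Spec(L)$ with $L=\prod_\lambda L_\lambda$ a product of fields, and set $I=\Sigma(M)=\Hom_k(L,M)$. The proof uses two lemmas. The first one encodes the Galois set $I$ in the Brauer group of $M$.

\begin{lemma}\label{alpha}
There exist a Galois extension $E/k$ with group $(\Z/p\Z)^2$, and an element $\alpha$ of $\prod_\lambda B(L_\lambda)$, whose images $\alpha_i\in\Br(M)$ under the maps $i\in I$ are pairwise distinct.
\end{lemma}

\noindent{\bf Proof.} For each $\lambda$ choose two finite places $v_\lambda$, $v'_\lambda$ of $k$ that split completely in $M(\mu_p)$, all these places being distinct. The completions of $k$ at them contain $\mu_p$, and so have Galois extensions with group $(\Z/p\Z)^2$. By the Grunwald--Wang theorem in prime degree, there is an extension $E/k$ with this group such that $E\otimes_kk_v$ is a field for each chosen place $v$.

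Choose places $w_\lambda$, $w'_\lambda$ of $L_\lambda$ above $v_\lambda$, $v'_\lambda$. Let the component of $\alpha$ in $\Br(L_\lambda)$ have invariant $1/p$ at $w_\lambda$, invariant $-1/p$ at $w'_\lambda$, and invariant $0$ elsewhere. It belongs to $B(L_\lambda)$ by Lemma \ref{B} (c).

Let $i\in I$ factor through $L_\lambda$. Then $\alpha_i$ is ramified only above $v_\lambda$ and $v'_\lambda$. View $w_\lambda$ as a $k$-embedding $L_\lambda\to k_{v_\lambda}$, and the places of $M$ above $v_\lambda$ as $k$-embeddings $u:M\to k_{v_\lambda}$. The class $\alpha_i$ is ramified at $u$ if and only if $u\circ i=w_\lambda$. Such a $u$ exists, and it determines $i$. Hence $\alpha_i$ determines $i$. \qed

\begin{lemma}\label{delta}
Let $F_0=k(t_0,\dots,t_m)$. There exists $\delta\in\Br_p(F_0)$ such that for all $a\in\Z$ prime to $p$ and all $\gamma\in\Br(M)$, the class $a\delta+\gamma\in\Br(F_0M)$ has index divisible by $p^{m+1}$.
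\end{lemma}

\noindent{\bf Proof.} The group $H^1(k,\Z/p\Z)$ is infinite, and its restriction to $M$ has finite kernel. Choose elements $\psi_0,\dots,\psi_m$ that remain linearly independent over $M$, and set $\delta=\sum_j(\psi_j,t_j)$. Now apply \eqref{witt} repeatedly over $M((t_0))\dots((t_m))$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Let $E$, $\alpha$ and $\delta$ be as in the two lemmas, and set $\theta=\delta+\alpha\in\Br(F_0\otimes_kL)$. Take for $N$ a common multiple of the index of $\delta$ and of the indices of the components of $\theta$.

\medskip
\noindent{\bf The field $K$.} Form the scheme $Y_\theta$ over $F_0\otimes_kL$, one factor at a time, and let $Y$ be its Weil restriction to $F_0$. This is a homogeneous space of a simply connected group, with stabilizer $\tH^I$, and
$$Y_{F_0M}=\prod_{i\in I}Y_{\delta+\alpha_i}.$$
Set $F_1=F_0(Y)$, and let $K$ be a mild extension of $F_1$ as in Proposition \ref{tower}. Then $K$ is regular over $k$. For $k\subset k'\subset M$, Proposition \ref{rigid} and Remark \ref{pic} give
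\begin{equation}\label{same}
B(k')=B(F_0k')=B(F_1k')=B(Kk').
\end{equation}
Since $\alpha_i\neq 0$, we get $\Br(KM)\ne0$. Thus $\cd(K)=2$, and (a) holds.

\medskip
\noindent{\bf The space $X$.} By Lemma \ref{lift}, there is a torsor $\Xi$ over $K$ under $G_0/\nu$ with $\partial\Xi=\iota(\delta)$. The Weil restriction $T=R_{A_K/K}(\Xi_{A_K})$ is a torsor under $R_{A_K/K}(G_0/\nu)$. This group contains $G_0/\nu$, and hence $H$. We set
$$X=T/H,\qquad G=\mathrm{Aut}(T).$$
The group $G$ is semisimple with all factors of type $A$, and $X$ is a homogeneous space of $G$ with stabilizer $H$.

Let $K'/K$ be a finite extension. By Shapiro's lemma, $X(K')\ne\varnothing$ if and only if there is an $H$-torsor $P$ over $K'$ such that the induced $G_0/\nu$-torsor becomes isomorphic to $\Xi$ over $A_{K'}$. By (a), the map $\partial$ is injective over the factors of $A_{K'}$. Therefore $X(K')\ne\varnothing$ if and only if there is an $H$-torsor $P$ over $K'$ such that
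\begin{equation}\label{criterion}
\partial P=\iota(\delta)\quad\text{in }H^2(A_{K'},\nu).
\end{equation}

\medskip
\noindent{\bf Points of $\Sigma$ give points of $X$.} Suppose that there is a $k$-algebra homomorphism $L\to k'$, and let $\alpha'\in B(k')$ be the image of $\alpha$. Since $Y(K)\ne\varnothing$, the scheme $Y_\theta$ has a point over $K\otimes_kL$, and hence over $Kk'$. So there is an $H$-torsor $P$ over $Kk'$ with $\partial P=\iota(\delta+\alpha')$. As $\alpha'$ vanishes over $A_{k'}$, the torsor $P$ satisfies \eqref{criterion}.

\medskip
\noindent{\bf Points of $X$ give points of $\Sigma$.} Let $P$ be an $H$-torsor over $Kk'$ satisfying \eqref{criterion}. Let $\chi:\nu\to\Gm$ be the character by which $\nu$ acts on $U_0$. Its restriction to $\mu_p$ is $\zeta\mapsto\zeta^a$, with $a$ prime to $p$. By \eqref{criterion}, we have
$$\chi_*(\partial P)=a\delta+\gamma$$
for some $\gamma\in B(Kk')$. By \eqref{same}, we may regard $\gamma$ as an element of $B(k')$.

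The class $\chi_*(\partial P)$ is the boundary of the torsor obtained from $P$ through $H\to\PGL(U_0)$. Its index thus divides $\dim U_0$. It follows that $\ind_p(a\delta+\gamma)\le p^m$ over $KM$. Since $K/F_1$ is mild, the same inequality holds over $F_1M=F_0M(Y)$. By Proposition \ref{reduction}, there exists $c\in(\Z/p\Z)^I$ such that, over $F_0M$,
$$p^{m\,s(c)}\cdot\ind_p\Big(\big(a+\sum_ic_i\big)\delta+\gamma+\sum_ic_i\alpha_i\Big)\le p^m.$$
Lemma \ref{delta} forces $a+\sum_ic_i=0$ in $\Z/p\Z$, so that $s(c)\ge1$. As $m\ge1$, we must have $s(c)=1$, and the second factor on the left is $1$. Hence there is an $i\in I$ such that the $p$-torsion class $\gamma-a\alpha_i$ vanishes over $F_0M$, and therefore over $M$.

Since $\gamma$ comes from $k'$ and $a$ is prime to $p$, the class $\alpha_i$ is fixed by $\Gal(M/k')$. An element $\sigma$ of this group sends $\alpha_i$ to $\alpha_{\sigma\circ i}$. By Lemma \ref{alpha} it fixes $i$. So $i$ is a $k'$-point of $\Sigma$, and this proves (b). \qed

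\section{An application - zero-cycles of degree one}\label{application}

\begin{coro}\label{totaro}
Let $H$ be a split semisimple group over $\Q$ that is not simply connected. There exist a field $K$ satisfying Theorem \ref{main} {\rm (a)}, and a homogeneous space $X$ of a semisimple $K$-group of type $A$, with stabilizer $H$, such that $X$ has closed points of degrees $2$ and $3$ and no rational point.
\end{coro}

\noindent{\bf Proof.} Apply Theorem \ref{main} with $k=\Q$ and $L=\Q(\sqrt2)\times\Q(\sqrt[3]2)$, taking for $M$ a Galois extension that contains both factors. \qed

\begin{coro}\label{sln}
Over the same field $K$, there is a homogeneous space of some $\SL_n$, with connected reductive stabilizer, that has closed points of degrees $2$ and $3$ and no rational point.
\end{coro}

\noindent{\bf Proof.} Let $X$ be as in Corollary \ref{totaro}, with acting group $G$. As in the appendix of \cite{BLP}, we use a flasque resolution $G'\to G$ (\cite{CT08}, Proposition 3.1). Its kernel is a torus, and $G'$ is an extension of a quasi-trivial torus by a simply connected group. The stabilizer of $X$ in $G'$ is an extension of $H$ by a torus, so it is connected and reductive. Moreover $H^1(K',G')=1$ for every finite extension $K'/K$.

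Embed $G'$ in $\SL_n$, and set $X'=(\SL_n\times X)/G'$. This is a homogeneous space of $\SL_n$ with the same stabilizer. Every $K'$-point of $\SL_n/G'$ lifts to $\SL_n$, so the fibre of $X'$ above it is isomorphic to $X_{K'}$. Hence $X'(K')\ne\varnothing$ if and only if $X(K')\ne\varnothing$. \qed

\begin{coro}\label{galois}
Let $H$ be as in Corollary \ref{totaro}, and let $\Gamma$ be a nontrivial finite group. There exist a field $K$ of cohomological dimension $2$, a Galois extension $K'/K$ with group $\Gamma$, and a homogeneous space of a semisimple $K$-group, with stabilizer $H$, that has a point over every intermediate field of $K'/K$ except $K$.
\end{coro}

\noindent{\bf Proof.} Choose a Galois extension of number fields $M/k$ with group $\Gamma$. Let $L$ be the product of its intermediate fields other than $k$, and apply Theorem \ref{main} with $K'=KM$. \qed

\section{An example - descent of quaternion algebras over $\Q(t)$}\label{example}

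In this section we apply \S \ref{groups} with $p=2$, $k=\Q$ and $E=\Q(\sqrt{-1},\sqrt2)$, so that
$$A=\Q(\sqrt{-1})\times\Q(\sqrt2)\times\Q(\sqrt{-2}).$$
We write $(a,b)$ for the class of a quaternion algebra. Set $F=\Q(t)$, and
$$q=-(t^2+10t+5),\qquad\delta=(-1,-1)+(t,q)\in\Br(F).$$
Let $L=\Q(y)$ with $y^3=5$, and set
$$\varepsilon=y^2-y-1,\qquad\alpha=(-1,\varepsilon)\in\Br(L).$$

\begin{lemma}\label{four}
We have $B(F)=0$ and $\ind(\delta)=4$.
\end{lemma}

\noindent{\bf Proof.} The algebra $E\otimes\Q_v$ is a field only for $v=2$. By Lemma \ref{B} (c) and the reciprocity law, $B(\Q)=0$. Hence $B(F)=0$ by Proposition \ref{rigid}.

Put $t=1+4s$, so that $q=-16(s^2+3s+1)$. Complete $\Q_2(s)$ for the Gauss valuation; the residue field is $\F_2(s)$, and $2$ is a uniformizer. The extension generated by $\sqrt{1+4s}$ is given by $z^2-z=s$. Hence $(t,q)$ comes from the valuation ring, and its reduction $\ol\beta$ is the cyclic algebra attached to the extension $z^2+z=s$ and the element $s^2+s+1$. Over $\Q_2$ we have $(-1,-1)=(\psi,2)$, where $\psi$ is the unramified quadratic character. By \eqref{witt}, the index of $\delta$ over the completion is $2\cdot\ind(\ol\beta_{\F_4(s)})$.

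Let $\omega\in\F_4\setminus\F_2$. At the place $s=\omega$ of $\F_4(s)$, the element $s^2+s+1$ is a uniformizer, and $z^2+z=\omega$ has no root in $\F_4$. So $\ol\beta_{\F_4(s)}\ne0$, and $\ind(\delta)=4$. \qed

\begin{lemma}\label{two}
We have $\alpha\in B(L)$, and $\delta+\alpha$ has index at most $2$ over $L(t)$.
\end{lemma}

\noindent{\bf Proof.} The algebraic integer $\varepsilon$ has norm $-1-5+25-15=4$, and it is positive at the real place of $L$. Hence $\alpha$ vanishes at all places that do not divide $2$. The prime $2$ is unramified in $L$ and totally ramified in $E$, so $E\otimes L_w$ is a field for $w\mid2$. By Lemma \ref{B} (c), we get $\alpha\in B(L)$.

Set $f=q+(2y)^2t$. Then $L(t)(\sqrt f)$ splits $(t,q)$. Using $y^4=5y$, we find
$$f+(t+5-2y^2)^2=(5-2y^2)^2-5=-20\,\varepsilon.$$
Thus $L(t)(\sqrt f)$ also splits $(-1,-20\,\varepsilon)$. Since $20$ is a sum of two squares, this class equals $(-1,-1)+\alpha$. Therefore $L(t)(\sqrt f)$ splits $\delta+\alpha$. \qed

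\medskip
By Lemma \ref{two}, the class $\delta$ has index at most $2$ over each factor of $A_{L(t)}$. Since $[L:\Q]$ is odd, the same holds over each factor of $A_F$. Let $\mathcal Q$ be the quaternion algebra over $A_F$ with class $\delta$, and set
$$X=R_{A_F/F}\big(\mathrm{Isom}(\mathrm M_2,\mathcal Q)\big)/\PGL_2.$$
This is a homogeneous space of $R_{A_F/F}(\PGL_1(\mathcal Q))$, an adjoint group of type $(A_1)^6$. It has dimension $15$ and stabilizer $\PGL_2$. For a field $F'\supset F$, it has an $F'$-point if and only if $\mathcal Q\otimes_FF'$ descends to a quaternion algebra over $F'$. In other words,
\begin{equation}\label{points}
X(F')\ne\varnothing\iff\ind(\delta_{F'}+\gamma)\le2\ \text{ for some }\gamma\in B(F').
\end{equation}

\begin{theo}\label{explicit}
{\rm (a)} The space $X$ has points over $F(\sqrt{-1})$ and over $F(\sqrt[3]5)$.

\medskip
{\rm (b)} It has points over $\Q_v(t)$ for every place $v$ of $\Q$, and over the completion of $F$ for every nontrivial absolute value.

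\medskip
{\rm (c)} It has no point over $F$. It also has no point over some regular extension of $F$ of cohomological dimension $2$.
\end{theo}

\noindent{\bf Proof.} We use \eqref{points} throughout. Over $F(\sqrt{-1})$ we have $\delta=(t,q)$, and together with Lemma \ref{two} this gives (a). For (c), let $K$ be a mild extension of $F$ as in Proposition \ref{tower}. By Lemma \ref{four} we have $B(K)=0$ and $\ind(\delta_K)=4$. Hence $\cd(K)=2$ and $X(K)=\varnothing$.

\medskip
We now prove (b). If $v$ is $2$ or $\infty$, then $L$ embeds in $\Q_v$, and (a) applies. If $v$ is odd, choose a place $w\mid v$ of $L$ with $[L_w:\Q_v]$ odd. Since $\alpha$ vanishes over $L_w$, the class $\delta$ has index at most $2$ over $L_w(t)$, and hence over $\Q_v(t)$. Thus $X(\Q_v(t))\ne\varnothing$ for all $v$. Let $\widehat F$ be a completion of $F$.

\medskip
\noindent{\bf Case 1.} The absolute value is nontrivial on $\Q$. Then $\widehat F$ contains some $\Q_v$. If $t$ is transcendental over $\Q_v$, then $\widehat F$ contains $\Q_v(t)$. Otherwise $\widehat F$ is a local field, and $\delta$ has index at most $2$ over it.

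\medskip
\noindent{\bf Case 2.} The absolute value is trivial on $\Q$. Then $\widehat F=\kappa((\pi))$ for a number field $\kappa$. Write $\delta=\beta+(\psi,\pi)$, with $\beta\in\Br_2(\kappa)$ and $\psi\in H^1(\kappa,\Z/2\Z)$. If $\psi=0$, then $\delta$ has index at most $2$, because $\kappa$ is a number field.

Suppose that $\psi\ne0$. Let $L'$ be a factor of $L\otimes\kappa$ of odd degree over $\kappa$. Then $\psi$ remains nonzero over $L'$, and $\delta+\alpha$ has index at most $2$ over $L'((\pi))$. By \eqref{witt}, the class $\beta+\alpha$ is split by $L'\kappa_\psi$. Set $\gamma=\cor_{L'/\kappa}(\alpha_{L'})$, which lies in $B(\kappa)$ by Lemma \ref{B} (a). Then $\beta+\gamma=\cor_{L'/\kappa}(\beta+\alpha)$ is split by $\kappa_\psi$. By \eqref{witt} again, $\delta+\gamma$ has index $2$ over $\widehat F$. \qed

\begin{remark}
The example can be read as an embedding problem for tori. Let $D$ be the biquaternion algebra of class $\delta$. By \eqref{points}, the space $X$ has an $F'$-point if and only if $D_{F'}$ has a quaternion subalgebra $Q$ such that the norm one tori of $\Q(\sqrt{-1})$, $\Q(\sqrt2)$ and $\Q(\sqrt{-2})$ all embed in $\SL_1(Q)$ over $F'$.
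\end{remark}

\section{Appendix}

Here we show that the hypothesis on $H$ in Corollary \ref{totaro} cannot be removed. We follow Borovoi's method \cite{Bo93}. The zero-cycle of degree one takes the place of the assumption that index equals exponent.

Let $\mathcal T$ be the following list of types: $A_1$, $A_{2n}$, $B_n$, $C_n$, $G_2$, $F_4$, $E_8$. For a connected reductive group $G$, let $G^{sc}$ be the simply connected cover of its derived group.

\begin{prop}\label{positive}
Let $K$ be a field with $\cd(K)\le2$, and let $G$ be a connected reductive $K$-group with $H^1(K,G^{sc})=1$. Let $X$ be a homogeneous space of $G$ whose stabilizer is simply connected, with all factors of types in $\mathcal T$. If $X$ has a zero-cycle of degree one, then $X(K)\ne\varnothing$.
\end{prop}

Let $H_0$ be a quasi-split simply connected group with center $Z$. We call an element of $H^2(K,Z)$ a \emph{Tits class} if it is the boundary of a torsor under $H_0/Z$.

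\begin{lemma}\label{tits}
Suppose that $\cd(K)\le2$, and that all factors of $H_0$ have types in $\mathcal T$. If $\delta\in H^2(K,Z)$ becomes a Tits class over finite extensions whose degrees have greatest common divisor $1$, then $\delta$ is a Tits class.
\end{lemma}

\noindent{\bf Proof.} By Shapiro's lemma we may assume that $H_0$ is absolutely almost simple. We use the description of the boundary maps in \cite{KMRT}, \S 31. Note that if the index of a Brauer class divides an integer $d$ over extensions as in the statement, then it divides $d$ over the ground field.

In types $G_2$, $F_4$ and $E_8$ the center is trivial. In type $C_n$, including $A_1=C_1$, the Tits classes are the elements of $\Br_2(K)$ of index dividing $2n$. In inner type $A_{d-1}$ they are the Brauer classes of index dividing $d$. This settles these cases.

In type $B_n$, the Tits classes are the classes of the even Clifford algebras of quadratic forms of dimension $2n+1$. So $\ind(\delta)$ divides $2^n$. Since $\cd(K)\le2$, every division algebra of exponent $2$ over $K$ is a product of quaternion algebras (see \cite{K}, Th\'eor\`eme 3). Hence $\delta$ is the class of a product of $n$ quaternion algebras, and such a product is the even Clifford algebra of a form of dimension $2n+1$.

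There remains outer type $A_{d-1}$ with $d$ odd. Let $K'/K$ be the quadratic extension that splits $H_0$. Since $d$ is odd, restriction embeds $H^2(K,Z)$ in the kernel of $\cor_{K'/K}$ on $\Br(K')$. The index of $\delta_{K'}$ divides $d$, and the algebra of degree $d$ in this class has a unitary $K'/K$-involution (\cite{KMRT}, Theorem 3.1). This gives a Tits class with the same restriction as $\delta$, which is therefore equal to $\delta$. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{positive}.} We recall the following facts from \cite{Bo93}, \S\S 1--3 and \S 7. The space $X$ has a Springer class in the nonabelian $H^2$ of its stabilizer. This class is neutral if and only if there is a $G$-torsor $P$ with an equivariant map $P\to X$. The $K$-kernel of the stabilizer is that of a quasi-split group $H_0$. The set $H^2(K,H_0)$ is then identified with $H^2(K,Z)$, compatibly with finite extensions, and the neutral classes correspond to the Tits classes.

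The Springer class becomes neutral over every field where $X$ has a point. By Lemma \ref{tits} it is neutral, and we obtain a torsor $P\to X$.

Let $x\in X(K')$, with $K'/K$ finite. The fibre of $P$ above $x$ is a torsor under the stabilizer of $x$, and it induces $P_{K'}$. This stabilizer is simply connected, so its inclusion in $G$ factors through $G^{sc}$. Hence $P_{K'}$ comes from $H^1(K',G^{sc})$. Now consider the exact sequence
$$H^1(K,G^{sc})\to H^1(K,G)\to H^1_{\rm ab}(K,G)$$
of \cite{Bo98}, \S 3. The last term is the hypercohomology of a complex of tori, and so it has restriction and corestriction maps. The image of $P$ in it is killed by the degree of every closed point of $X$, and is therefore zero. Thus $P$ comes from $H^1(K,G^{sc})=1$. So $P$ has a rational point, and so does $X$. \qed

\medskip
By a \emph{classical group} we mean a connected reductive group with factors of types $A$, $B$, $C$, $D$, none of them trialitarian.

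\begin{coro}\label{dichotomy}
Let $H$ be a split semisimple group over $\Q$, with all factors of types in $\mathcal T$. The following properties are equivalent.

\medskip
{\rm (i)} Over every field of characteristic $0$ and cohomological dimension at most $2$, every homogeneous space of a classical group with stabilizer $H$ that has a zero-cycle of degree one has a rational point.

\medskip
{\rm (ii)} The group $H$ is simply connected.
\end{coro}

\noindent{\bf Proof.} By Corollary \ref{totaro}, (i) implies (ii). For a classical group $G$ over such a field $K$ we have $H^1(K,G^{sc})=1$, by \cite{Su} and \cite{BP}. Hence (ii) implies (i), by Proposition \ref{positive}. \qed

\end{document}
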